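# A short proof of the relaxation formula for surface energies with adatoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroccia, Cristoferi and Dietrich computed the lower semicontinuous envelope of the energy $\int_{\partial^*E}\psi(u)\,d\mathcal H^{n-1}$ when both the set $E$ and the density $u$ vary. Their recovery sequences are built by smoothing the boundary of $E$ and then making it oscillate. We give a short proof that needs neither step. The boundary is left in place, and all excess mass is put on small concentric spheres. One scalar identity shows that this construction is optimal.

## 1. Introduction

### The theorem

Let $n\ge2$. All measures are non-negative Radon measures on $\mathbb R^n$, possibly of infinite total mass. We use the convention $0\cdot\infty=0$. A set $E$ has *finite perimeter* if $\mathbf 1_E\in BV(\mathbb R^n)$. In that case we write
$$
\sigma_E:=|D\mathbf 1_E|=\mathcal H^{n-1}\llcorner\partial^*E,\qquad P(E):=\sigma_E(\mathbb R^n).
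$$

Let $\mathfrak S$ be the space of pairs $(E,\mu)$, where $E$ has finite perimeter and $\mu$ is a measure. We give it the product of the $L^1$ and weak\* topologies. Thus $(E_k,\mu_k)\to(E,\mu)$ means that $|E_k\triangle E|\to0$ and $\int\varphi\,d\mu_k\to\int\varphi\,d\mu$ for all $\varphi\in C_c(\mathbb R^n)$. This topology is metrizable [1, §31].

Let $\psi:[0,\infty)\to(0,\infty)$ be convex and non-decreasing, and set
$$
\mathcal F(E,\mu):=\begin{cases}\displaystyle\int\psi(u)\,d\sigma_E&\text{if }\mu=u\sigma_E\text{ with }u\in L^1(\sigma_E),\\[1ex]+\infty&\text{otherwise.}\end{cases}
$$
The *convex subadditive envelope* $\overline\psi$ is the supremum of all convex functions $g\le\psi$ on $[0,\infty)$ that satisfy $g(r+s)\le g(r)+g(s)$. Put $\Theta:=\lim_{s\to\infty}\overline\psi(s)/s$.

**Theorem 1** (Caroccia–Cristoferi–Dietrich [4, Theorems 1.1 and 4.11]). *The lower semicontinuous envelope of $\mathcal F$ on $\mathfrak S$ is*
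$$
\overline{\mathcal F}(E,\mu):=\int\overline\psi(u)\,d\sigma_E+\Theta\,\mu^s(\mathbb R^n),
$$
*where $\mu=u\sigma_E+\mu^s$ is the Lebesgue decomposition of $\mu$ with respect to $\sigma_E$.*

We denote the envelope, that is, the largest lower semicontinuous function below $\mathcal F$, by $\mathcal R$. As in any metrizable space,
$$
\mathcal R(E,\mu)=\min\Big\{\liminf_{k\to\infty}\mathcal F(E_k,\mu_k):(E_k,\mu_k)\to(E,\mu)\Big\}.\tag{1}
$$
So the claim $\mathcal R=\overline{\mathcal F}$ contains both the liminf inequality and the existence of recovery sequences.

The assumption $n\geq2$ is implicit in [4], and it is necessary. For $n=1$, a set of positive measure has perimeter at least $2$, so $\mathcal R(\varnothing,\varepsilon\delta_0)\ge2\psi(0)>\Theta\varepsilon$ for small $\varepsilon>0$.

### Previous proofs

The hard half of Theorem 1 is the upper bound. In [4], whose arXiv numbering we follow, it takes five steps.

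1. The set is replaced by a smooth set, and the density by one that is piecewise constant on a grid in general position (Proposition 4.12).
2. A "wriggling" lemma multiplies the area of a piece of hypersurface by a prescribed factor, using normal oscillations and Jacobian estimates (Lemma 4.13).
3. The wriggled pieces are glued together (Proposition 4.14).
4. The singular part is mollified and then concentrated on small spheres with very large density, to which steps 1–3 are applied (Proposition 4.15 and Lemma 4.16).
5. The two approximations are put in general position and merged.

The lower bound in [4] uses a localization over families of disjoint open sets, together with an appendix on $\overline\psi$.

The later treatments known to me also rely on wriggling. Caroccia and Cristoferi [3] prove an abstract $\Gamma$-convergence theorem on bounded domains, which allows non-convex $\psi$. The outcome of wriggling is one of their hypotheses, (Ad4), and for the perimeter they obtain it from [4]. Cristoferi and Fissore [5] treat a planar model in which the boundary must be a graph, and they prove a new wriggling lemma for that purpose.

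### What is new

The contribution of this note is a proof of Theorem 1, in full generality, that replaces steps 1–5 by one construction. It rests on two observations.

* Above a threshold density $s_0$, absolutely continuous mass has the same price per unit as singular mass, namely $\inf_{c>0}\psi(c)/c$. So the two kinds of mass can be treated together, and both can be approximated by Dirac masses.
* A Dirac mass can be spread, at any prescribed density $c$, over many tiny concentric spheres. These can be added to the boundary of an arbitrary set of finite perimeter by taking symmetric differences.

The proof needs no smooth approximation of $E$, no deformation of a surface, no Jacobian estimate and no gluing. Beyond basic measure theory, it uses that $\sigma_B$ is the surface measure on $\partial B$ for a ball $B$, and the lower semicontinuity of perimeter [6, Proposition 12.15]:
$$
\sigma_E(U)\le\liminf_{k\to\infty}\sigma_{E_k}(U)\qquad\text{if $U$ is open and }|E_k\triangle E|\to0.\tag{2}
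$$

Several ingredients have precedents. Small balls and a symmetric difference appear in steps 4 and 5 of [4], although there the balls must themselves be wriggled. The shape of $\overline\psi$ and the role of affine minorants with non-negative intercept are also from [4]. Dirac approximations of the singular part are used in [3]. Our lower bound follows the classical duality method for convex functionals of measures, as in [2]. Shedding an excess onto droplets of vanishing volume is a known mechanism for charged drops [7]. No result from these papers is used below.

Sections 2–4 contain the whole proof. Section 5 shows that the same construction gives the by-products of the original proof.

## 2. Two lemmas

The function $\psi$ is continuous. Its right derivative $\psi'$ is finite, non-negative and non-decreasing. Define
$$
\theta:=\inf_{r>0}\frac{\psi(r)}r,\qquad b(a):=\inf_{r\ge0}\big(\psi(r)-ar\big)\quad\text{for }a\in[0,\theta].
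$$
Then $0\le b\le\psi(0)$. As an infimum of affine functions, $b$ is concave and upper semicontinuous, hence continuous on $[0,\theta]$. Define also
$$
s_0:=\inf\{r\ge0:\psi'(r)\ge\theta\}\in[0,\infty],\qquad
\alpha(s):=\begin{cases}\psi'(s)&\text{if }s<s_0,\\ \theta&\text{if }s\ge s_0.\end{cases}
$$
The function $\alpha$ is non-decreasing, with values in $[0,\theta]$.

**Lemma 2.** *We have $\Theta=\theta$. Moreover, for every $s\ge0$, with $t=\min(s,s_0)$,*
$$
\alpha(s)\,s+b(\alpha(s))\;=\;\overline\psi(s)\;=\;\psi(t)+\theta\,(s-t).\tag{3}
$$

*Proof.* We first show that
$$
as+b(a)\le\overline\psi(s)\le\psi(t)+\theta(s-t)\qquad\text{whenever }0\le a\le\theta,\ \ 0\le t\le s.\tag{4}
$$
The affine function $s\mapsto as+b(a)$ lies below $\psi$, and it is subadditive because $b(a)\ge0$. This gives the first inequality. For the second, let $g\le\psi$ be convex and subadditive. For $t<s$ and $r>0$,
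$$
\frac{g(s)-g(t)}{s-t}\le\frac{g(s+r)-g(s)}r\le\frac{g(r)}r\le\frac{\psi(r)}r.
$$
Taking the infimum over $r$ gives $g(s)\le\psi(t)+\theta(s-t)$, which also holds for $t=s$. This proves (4).

With $a=\theta$ and $t=0$, (4) gives $\theta s\le\overline\psi(s)\le\psi(0)+\theta s$. Hence $\Theta=\theta$.

Now take $a=\alpha(s)$ and $t=\min(s,s_0)$. Then $\psi'\le a$ to the left of $t$ and $\psi'\ge a$ to the right of $t$, so $b(a)=\psi(t)-at$. Also, either $t=s$ or $a=\theta$. Therefore
$$
as+b(a)=\psi(t)+a(s-t)=\psi(t)+\theta(s-t),
$$
and the two ends of (4) agree. ∎

**Lemma 3.** *If $A$ and $B$ have finite perimeter, so does $A\triangle B$. If moreover $\sigma_A\perp\sigma_B$, then $\sigma_{A\triangle B}=\sigma_A+\sigma_B$.*

*Proof.* Let $C=A\triangle B$. For a standard mollifier $\eta_\varepsilon$, put $f=\mathbf 1_A*\eta_\varepsilon$, $g=\mathbf 1_B*\eta_\varepsilon$ and $h=f+g-2fg$. Since $0\le f,g\le1$,
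$$
|\nabla h|=|(1-2g)\nabla f+(1-2f)\nabla g|\le(\sigma_A+\sigma_B)*\eta_\varepsilon.
$$
As $\varepsilon\to0$ we have $h\to\mathbf 1_C$ in $L^1$. Hence $\int_C\operatorname{div}T\le\int|T|\,d(\sigma_A+\sigma_B)$ for all $T\in C^1_c(\mathbb R^n;\mathbb R^n)$. So $C$ has finite perimeter and
$$
\sigma_C\le\sigma_A+\sigma_B.
$$

Since $A=C\triangle B$, the same inequality gives $\sigma_A\le\sigma_C+\sigma_B$. If $\sigma_A\perp\sigma_B$, this forces $\sigma_A\le\sigma_C$, and likewise $\sigma_B\le\sigma_C$. The measures $\sigma_A$ and $\sigma_B$ are carried by disjoint sets, so $\sigma_A+\sigma_B\le\sigma_C$. ∎

## 3. The upper bound

The next proposition says that mass can be added anywhere at a price of at most $\theta$ per unit. The added measure $\nu$ need not be singular.

**Proposition 4.** *Let $E$ have finite perimeter, let $0\le v\in L^1_{\rm loc}(\sigma_E)$, and let $\nu$ be any measure. Then*
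$$
\mathcal R(E,\,v\sigma_E+\nu)\le\int\psi(v)\,d\sigma_E+\theta\,\nu(\mathbb R^n).\tag{5}
$$

*Proof.* **Reduction to Dirac masses.** For $j\in\mathbb N$, put $v_j=\min(v,j)$ and $\nu_j=\sum_Q\nu(Q)\delta_{x_Q}$. Here $Q$ runs over the half-open dyadic cubes of side $2^{-j}$ in $[-j,j)^n$, and $x_Q$ is any point of $Q$. Then $v_j\sigma_E+\nu_j\to v\sigma_E+\nu$ weakly\*, and replacing $(v,\nu)$ by $(v_j,\nu_j)$ does not increase the right side of (5). Since $\mathcal R$ is lower semicontinuous, we may assume that $v$ is bounded and
$$
\nu=\sum_{i=1}^Nm_i\delta_{x_i},\qquad m_i>0,\quad x_i\text{ distinct}.
$$

**The spheres.** Fix $c>0$. For each $k\ge1$ and each $i$, choose $k$ distinct balls $B$ centred at $x_i$ such that
$$
\frac{m_i}{k+1}<c\,P(B)<\frac{m_i}k\qquad\text{and}\qquad\sigma_E(\partial B)=0.
$$
This is possible because the first condition holds for an open interval of radii, as $n\ge2$, while the second fails for at most countably many radii.

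Let $\tau_k$ be the sum of the measures $\sigma_B$ over these $Nk$ balls. The spheres around $x_i$ contribute to $c\tau_k$ a mass between $\frac k{k+1}m_i$ and $m_i$, and all radii are $O(k^{-1/(n-1)})$. Hence
$$
c\tau_k\to\nu\ \text{ weakly*},\qquad c\tau_k(\mathbb R^n)\le\nu(\mathbb R^n).
$$

**The competitor.** Let $E_k$ be the iterated symmetric difference of $E$ and the $Nk$ balls, and let $\mu_k=v\sigma_E+c\tau_k$. The set $E_k\triangle E$ is covered by $N$ balls whose radii tend to zero. Therefore $(E_k,\mu_k)\to(E,v\sigma_E+\nu)$.

Two distinct spheres meet in an $\mathcal H^{n-1}$-null set, so $\sigma_E$ and the measures $\sigma_B$ are pairwise mutually singular. Repeated use of Lemma 3 gives
$$
\sigma_{E_k}=\sigma_E+\tau_k.
$$
The density of $\mu_k$ with respect to $\sigma_{E_k}$ is thus $c$ on the spheres and $v$ elsewhere. It follows that
$$
\mathcal F(E_k,\mu_k)=\int\psi(v)\,d\sigma_E+\psi(c)\,\tau_k(\mathbb R^n)\le\int\psi(v)\,d\sigma_E+\frac{\psi(c)}c\,\nu(\mathbb R^n).
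$$
Let $k\to\infty$ and then take the infimum over $c>0$. This gives (5). ∎

Given $(E,\mu)\in\mathfrak S$ with $\mu=u\sigma_E+\mu^s$, apply Proposition 4 to
$$
v=\min(u,s_0),\qquad\nu=(u-v)\sigma_E+\mu^s.\tag{6}
$$
Since $\mu=v\sigma_E+\nu$, the second equality in (3) gives
$$
\mathcal R(E,\mu)\le\int\big[\psi(v)+\theta(u-v)\big]\,d\sigma_E+\theta\,\mu^s(\mathbb R^n)=\overline{\mathcal F}(E,\mu).
$$

## 4. The lower bound

Let $(E_k,\mu_k)\to(E,\mu)$ and put $L=\liminf_k\mathcal F(E_k,\mu_k)$. We claim that
$$
L\ge\int\varphi\,d\mu+\int b(\varphi)\,d\sigma_E\qquad\text{for every Borel }\varphi:\mathbb R^n\to[0,\theta].\tag{7}
$$

Suppose first that $\varphi$ is continuous with compact support. Since $\psi(s)\ge\varphi(x)s+b(\varphi(x))$ for all $s$ and $x$, and $b\geq0$,
$$
\mathcal F(E_k,\mu_k)\ge\int\varphi\,d\mu_k+\int b(\varphi)\,d\sigma_{E_k}
=\int\varphi\,d\mu_k+\int_0^\infty\sigma_{E_k}\big(\{b(\varphi)>y\}\big)\,dy.
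$$
The sets $\{b(\varphi)>y\}$ are open. So (7) follows from weak\* convergence, (2) and Fatou's lemma.

By Lusin's theorem, a general Borel $\varphi$ is the $(\mu+\sigma_E)$-almost everywhere limit of a sequence in $C_c(\mathbb R^n;[0,\theta])$. Since $b$ is continuous and non-negative, Fatou's lemma gives (7) for $\varphi$ as well.

Now take a Borel representative of $u$ and a $\sigma_E$-null Borel set $Z$ that carries $\mu^s$. Choose $\varphi=\theta$ on $Z$ and $\varphi=\alpha(u)$ elsewhere. By (7) and the first equality in (3),
$$
L\ge\int\big[\alpha(u)u+b(\alpha(u))\big]\,d\sigma_E+\theta\,\mu^s(\mathbb R^n)=\overline{\mathcal F}(E,\mu).
$$
By (1), $\mathcal R\ge\overline{\mathcal F}$. This completes the proof of Theorem 1. ∎

## 5. Smooth sets and the mass constraint

The construction in [4] also yields smooth sets with a prescribed excess of perimeter [4, Theorem 1.2], and recovery sequences that preserve total mass [4, Remark 4.17]. The spheres give both.

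Finite measures converge *narrowly* if their integrals of all bounded continuous functions converge. This convergence is metrizable, so diagonal arguments apply.

In this section only, we use the classical smoothing theorem [6, Theorem 13.8]: if $E$ has finite perimeter, there are smooth open sets $G_j$ with $|G_j\triangle E|\to0$ and $P(G_j)\to P(E)$. These sets are superlevel sets of mollifications of $\mathbf 1_E\in L^1$ at positive levels, so they are bounded. By (2) and the portmanteau theorem, $\sigma_{G_j}\to\sigma_E$ narrowly.

**Corollary 5.** *Let $E$ have finite perimeter and let $\lambda$ be a finite measure. There are bounded smooth open sets $E_k$ with $|E_k\triangle E|\to0$ such that $\partial E_k$ is a disjoint union of compact sets $\Gamma_k$ and $S_k$ with*
$$
\mathcal H^{n-1}\llcorner\Gamma_k\to\sigma_E,\qquad\mathcal H^{n-1}\llcorner S_k\to\lambda\qquad\text{narrowly}.
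$$
*In particular, $\sigma_{E_k}(A)\to\sigma_E(A)+\lambda(A)$ for every Borel set $A$ with $(\sigma_E+\lambda)(\partial A)=0$.*

The case $\lambda=f\sigma_E$ is [4, Theorem 1.2].

*Proof.* Discretize $\lambda$ as in Proposition 4, choosing the points $x_Q$ outside $\partial G_j$. This gives finitely supported measures $\lambda_j\to\lambda$ narrowly. For fixed $j$, apply the sphere construction with $c=1$ to $G_j$ and $\lambda_j$. Then $\tau_k\to\lambda_j$ narrowly.

For large $k$, the spheres are pairwise disjoint and miss $\partial G_j$. The symmetric difference therefore agrees, up to a null set, with a bounded smooth open set. Its boundary consists of $\Gamma=\partial G_j$ and the union $S$ of the spheres. A diagonal sequence has the required properties. The last assertion follows from the portmanteau theorem. ∎

**Corollary 6.** *Let $(E,\mu)\in\mathfrak S$ with $\mu$ finite, and let $\rho>0$. There are pairs $(E_k,\mu_k)\to(E,\mu)$, with $E_k$ bounded and smooth, such that*
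$$
\mathcal F(E_k,\mu_k)\to\overline{\mathcal F}(E,\mu),\qquad\rho|E_k|+\mu_k(\mathbb R^n)=\rho|E|+\mu(\mathbb R^n).
$$

*Proof.* Let $v$ and $\nu$ be as in (6). Fix $c>0$ and $w\in C_c(\mathbb R^n)$ with $0\le w\le s_0$. Apply Corollary 5 with $\lambda=\nu/c$, and put density $w$ on $\Gamma_k$ and density $c$ on $S_k$. The resulting measures converge narrowly to $w\sigma_E+\nu$, and the energies converge to
$$
\int\psi(w)\,d\sigma_E+\frac{\psi(c)}c\,\nu(\mathbb R^n).
$$
Let $w\to v$ in $L^1(\sigma_E)$ and $\psi(c)/c\to\theta$. Since $0\le\psi'\le\theta$ on $[0,s_0)$, we have $|\psi(w)-\psi(v)|\le\theta|w-v|$, so the displayed quantity tends to $\overline{\mathcal F}(E,\mu)$. A diagonal argument gives a recovery sequence with bounded smooth sets and $\mu_k(\mathbb R^n)\to\mu(\mathbb R^n)$.

It remains to fix the mass $m=\rho|E|+\mu(\mathbb R^n)$, which we do by dilation, as in [4]. If $m=0$, use the constant sequence $(\varnothing,0)$. Otherwise, for large $k$ there is a unique $t_k>0$ with
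$$
\rho\,t_k^n|E_k|+t_k^{n-1}\mu_k(\mathbb R^n)=m,
$$
and $t_k\to1$. Replace $E_k$ by $t_kE_k$ and its density $u_k$ by $u_k(\cdot/t_k)$. The new pairs have total mass $m$ and the same limit, and their energies are multiplied by $t_k^{n-1}\to1$. ∎

The construction uses the freedom, present in Theorem 1, to create new boundary components. It does not replace wriggling in graph-constrained models such as [5].
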